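\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\setkomafont{sectioning}{\rmfamily\bfseries}

\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\IN}{\mathbb N}
\newcommand{\IT}{\mathbb T}
\newcommand{\CF}{\mathcal F}
\newcommand{\CL}{\mathcal L}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\spr}[1]{\left\langle #1 \right\rangle}
\newcommand{\dif}{\mathrm d}
\newcommand{\Dif}{\mathrm D}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Hypothesis}
\numberwithin{equation}{section}

\title{A short existence proof for equilibria of the $N$--vortex problem in a bounded domain}
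\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The equilibria of $N$ point vortices with vorticities $\Gamma_1,\dots,\Gamma_N$ in a bounded planar domain $\Omega$ are the critical points of the Kirchhoff--Routh function
\[
H_\Omega(z)=\sum_{j}\Gamma_j^2h(z_j)+\sum_{i\ne j}\Gamma_i\Gamma_jG(z_i,z_j).
\]
Suppose that $\sum_{i,j\in C,\,i\ne j}\Gamma_i\Gamma_j\ne0$ for every set $C$ of at least two indices. We give a short proof that $H_\Omega$ has a critical point if the $\Gamma_j$ have alternating signs and monotone moduli, or if $\Omega$ is not simply connected.

Both statements were proved by Kuhl under a further condition on the vorticities, which served to control collisions with the boundary. Our proof treats all collisions by one dilation argument and does not need that condition.
\end{abstract}

\tableofcontents

\section{Introduction}

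Point vortices $z_j=(x_j,y_j)$ with vorticities $\Gamma_j$, placed in an ideal fluid that fills a bounded planar domain $\Omega$, move according to the Hamiltonian system
\begin{equation}\label{system}
\Gamma_j\frac{\dif x_j}{\dif t}=\frac{\partial H_\Omega}{\partial y_j},\qquad
\Gamma_j\frac{\dif y_j}{\dif t}=-\frac{\partial H_\Omega}{\partial x_j},\qquad j=1,\dots,N.
\end{equation}
The phase space is $\CF_N\Omega:=\{z\in\Omega^N: z_i\ne z_j\text{ for }i\ne j\}$, and the Hamiltonian is the Kirchhoff--Routh function
\begin{equation}\label{KR}
H_\Omega(z)=\sum_{j=1}^N\Gamma_j^2h(z_j)+\sum_{\substack{i,j=1\\ i\ne j}}^N\Gamma_i\Gamma_jG(z_i,z_j).
\end{equation}
Here $G(x,y)=g(x,y)-\frac1{2\pi}\ln|x-y|$ is the Dirichlet Green's function or a hydrodynamic Green's function of $\Omega$, and $h(x)=g(x,x)$; see \cite{FG,newton} for background. We look for stationary solutions of \eqref{system}, that is, for critical points of $H_\Omega$.

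For identical vortices in a multiply connected domain, critical points were found by del Pino, Kowalczyk and Musso \cite{DKM}. In an arbitrary domain, Bartolucci and Pistoia \cite{BaPi} treated two opposite vortices. Three and four vortices of alternating sign were studied by Bartsch, Pistoia and Weth \cite{BPW} and then by Bartsch and Pistoia \cite{BP}, who closed a gap in the earlier existence proof and admitted more general vorticities.

Kuhl \cite{kuhl} obtained two existence theorems for mixed signs and arbitrary $N$. In both he assumes that
\begin{equation}\label{bdry-adm}
\sum_{j\in C}\Gamma_j^2>\sum_{\substack{i,j\in C\\ i\ne j}}|\Gamma_i\Gamma_j|
\qquad\text{for all }C\subset\{1,\dots,N\},\ |C|\ge2,
\end{equation}
or a weaker variant if $\Omega$ is strictly convex. Condition \eqref{bdry-adm} fails as soon as two vorticities have the same modulus, and Kuhl expected it to be unnecessary \cite[subsection 2.2]{kuhl}. The purpose of this article is to prove his theorems by a much shorter argument, which also confirms that expectation. For a bounded domain with $C^3$--boundary the results read as follows.

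\begin{thm}\label{intro1}
Suppose that $\sum_{i,j\in C,\,i\ne j}\Gamma_i\Gamma_j\ne0$ whenever $|C|\ge2$, that the signs of $\Gamma_1,\dots,\Gamma_N$ alternate, and that $|\Gamma_j|$ is monotone in $j$. Then $H_\Omega$ has a critical point.
\end{thm}

In a domain with a hole, neither the signs nor the order of the moduli matter.

\begin{thm}\label{intro2}
Suppose that $\sum_{i,j\in C,\,i\ne j}\Gamma_i\Gamma_j\ne0$ whenever $|C|\ge2$, and that $\Omega$ is not simply connected. Then $H_\Omega$ has a critical point.
\end{thm}

Like the theorems of \cite{kuhl}, these hold for a whole class of functions $G$; see theorems \ref{main1} and \ref{main2}.

The difficulty is that $H_\Omega$ can stay bounded while vortices collide, in particular when they collide on $\partial\Omega$. In \cite{kuhl} such a cluster is pushed inwards along the normals. The derivative of $H_\Omega$ in that direction depends on the shape of the cluster. It takes a long expansion to compute it, and \eqref{bdry-adm} to give it a sign. We instead \emph{dilate} the cluster about the collision point, in coordinates in which the reflection at $\partial\Omega$ is linear. All distances between the vortices and their mirror images then grow at the same relative rate. Hence the derivative of $2\pi H_\Omega$ tends to $\sum_{j\in C}\Gamma_j^2$, whatever the shape of the cluster $C$.

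There are two further simplifications. The dilations never create a collision, so they can be glued into a flow that exists for all times. No Palais--Smale condition and no analysis of colliding gradient lines are then needed. Moreover, for theorem \ref{intro1} we use configurations on horizontal lines instead of arbitrary lines. The only topological fact needed for either theorem is then that a map of a torus which is homotopic to the identity is onto.

Several ingredients come from earlier work. At interior collisions the dilation argument is classical; compare \cite{oneil}, \cite[section 3]{BP} and \cite[lemma 4.2]{kuhl}. At the boundary, Fejoz and Wang \cite[proposition 4.5]{FW} use a blow--up and scaling in the half--plane to show that the equilibria of two vortices lie in a compact set. The sum $\sum\Gamma_j^2$ also appears at the end of the case analysis for $N\le4$ in \cite[section 3]{BP}. Our gluing is Palais' construction of pseudo--gradient fields \cite{palais}, with a tangency constraint added. The idea of bounding $H_\Omega$ on collinear configurations is from \cite{BPW,kuhl}. The linking in subsection \ref{holes} is that of \cite{kuhl}, compare \cite{DKM}, and we phrase the degree argument as Ahmedou, Bartsch and Fiernkranz \cite{ABF} do on closed surfaces. The torus in subsection \ref{alternating} is one of the familiar ``planetary systems'' in configuration spaces, see \cite{sinha}.

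Section \ref{statement} contains the hypotheses and the general statements. In section \ref{preliminaries} we determine the size of $G$ and give the deformation argument. Section \ref{singularities} deals with collisions and constructs the flow, and section \ref{linking} completes the proofs. No result of \cite{kuhl} is used.

\section{Statement of results}\label{statement}

We first fix the setting and then state the two theorems in full generality.

\subsection{Hypotheses and notation}

We identify $\IC$ with $\IR^2$. Derivatives and the scalar product $\spr{\cdot,\cdot}$ are the real ones, and $\IT^m:=(S^1)^m$.

\begin{assumption}\label{hypOmega}
$\Omega\subset\IC$ is a bounded domain whose boundary is of class $C^3$.
\end{assumption}

Write $d(x):=\dist(x,\partial\Omega)$ and let $\nu$ be the inner unit normal. For small $\eps>0$, the map $(p,t)\mapsto p+t\nu(p)$ is a $C^2$--diffeomorphism of $\partial\Omega\times(-\eps,\eps)$ onto $\{x\in\IC:d(x)<\eps\}$. The point $p+t\nu(p)$ has distance $|t|$ from $\partial\Omega$, and it lies in $\Omega$ exactly if $t>0$. On this tubular neighbourhood the \emph{reflection} is the $C^2$--map
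\[
R\big(p+t\nu(p)\big):=p-t\nu(p).
\]
We set $\Omega_\eps:=\{x\in\Omega:d(x)<\eps\}$.

\begin{assumption}\label{hypG}
The function $G:\CF_2\Omega\to\IR$ has the following properties.
\begin{itemize}
\item[(G1)] $G(x,y)=g(x,y)-\frac1{2\pi}\ln|x-y|$ with $g\in C^1(\Omega\times\Omega)$.
\item[(G2)] For every $\delta>0$, both $G$ and $\nabla G$ are bounded on $\{(x,y)\in\Omega^2:|x-y|\ge\delta\}$.
\item[(G3)] For some $\eps>0$ as above, the function $g(x,y)-\frac1{2\pi}\ln|Rx-y|$ and its gradient are bounded on $\Omega_\eps\times\Omega_\eps$.
\end{itemize}
\end{assumption}

Both hypotheses are in force from now on, and $H_\Omega\in C^1(\CF_N\Omega)$ is defined by \eqref{KR} with $h(x):=g(x,x)$.

Properties (G1)--(G3) are part of \cite[hypothesis 2.4]{kuhl}. That hypothesis also asks for a lower bound on $G$, an upper bound on $g$ and an inequality along lines, none of which we assume. The Dirichlet Green's function is known to satisfy (G1)--(G3); see \cite{BPW} and \cite[section 2]{BP}. So does every hydrodynamic Green's function. Indeed, by \cite[proposition 7]{FG} it differs from the Dirichlet one by a linear combination of products $u_k(x)u_l(y)$, where the $u_k\in C^1(\overline\Omega)$ are the harmonic measures of the boundary components. These facts serve only to identify theorems \ref{intro1} and \ref{intro2} as special cases of the results below.

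For the vorticities we keep Kuhl's terminology.

\begin{definition}[$\Delta$--admissibility]
A vector $\Gamma\in\IR^N$ is \emph{$\Delta$--admissible} if
\[
\sum_{\substack{i,j\in C\\ i\ne j}}\Gamma_i\Gamma_j\ne0\qquad\text{for all }C\subset\{1,\dots,N\}\text{ with }|C|\ge2.
\]
\end{definition}

\begin{definition}[$\CL$--admissibility]
A vector $\Gamma\in\IR^N$ is \emph{$\CL$--admissible} if the vortices can be numbered so that
\begin{equation}\label{Ladm}
\Gamma_j\Gamma_{j+1}<0\quad\text{and}\quad|\Gamma_j|\ge|\Gamma_{j+1}|\qquad\text{for }j=1,\dots,N-1.
\end{equation}
\end{definition}

Reversing the numbering shows that one may equally well ask for nondecreasing moduli.

\subsection{Main results}

\begin{thm}\label{main1}
Let $N\in\IN$. If $\Gamma\in\IR^N$ is $\Delta$--admissible and $\CL$--admissible, then $H_\Omega$ has a critical point in $\CF_N\Omega$.
\end{thm}

\begin{thm}\label{main2}
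Let $N\in\IN$. If $\Gamma\in\IR^N$ is $\Delta$--admissible and $\pi_1(\Omega)\ne0$, then $H_\Omega$ has a critical point in $\CF_N\Omega$.
\end{thm}

These are theorems 2.12 and 2.13 of \cite{kuhl} without the assumption of $\partial$--admissibility, that is, without \eqref{bdry-adm} or its convex variant. Theorem \ref{main1} now includes the case $\Gamma_j=(-1)^j$, $N\le4$, of \cite{BaPi,BP,BPW}, and theorem \ref{main2} includes the case $\Gamma_j=1$ of \cite{DKM}. For $N\ge5$ the vector $\Gamma_j=(-1)^j$ is not $\Delta$--admissible, and we make no claim about it.

If $N=1$, then $H_\Omega=\Gamma_1^2h$, and $h$ attains its maximum by lemma \ref{size} below. We therefore assume $N\ge2$. Then $\Delta$--admissibility, applied to pairs, gives $\Gamma_j\ne0$ for all $j$.

\section{Preliminaries}\label{preliminaries}

\subsection{The size of the Green's function}

Hypothesis \ref{hypG} determines $G$ and $h$ up to bounded terms.

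\begin{lemma}\label{size}
Uniformly for $x\ne y$ in $\Omega$,
\[
2\pi h(x)=\ln d(x)+O(1),\qquad
\pi\big(G(x,y)+G(y,x)\big)=\ln\left(1+\frac{d(x)}{|x-y|}\right)+O(1).
\]
In particular, $h$ is bounded above and tends to $-\infty$ at $\partial\Omega$.
\end{lemma}

\begin{proof}
We claim that $2\pi g(x,y)-\ln\big(|x-y|+d(x)\big)$ is bounded on $\Omega^2$. By compactness it suffices to check this near each point $(p,q)\in\overline\Omega^2$. If $p\ne q$, both terms are bounded there by (G2). If $p=q\in\Omega$, both are continuous there. If $p=q\in\partial\Omega$, we use that $|Rx-x|=2d(x)$ and that $|Rx-y|\ge d(x)$, the latter because the segment from $Rx$ to $y$ meets $\partial\Omega$. This gives
\[
\tfrac12|Rx-y|\le|x-y|+d(x)\le|Rx-y|+3d(x)\le4|Rx-y|,
\]
and the claim follows from (G3).

For $y=x$ the claim is the first formula. For $y\ne x$ it says that
\[
2\pi G(x,y)=\ln\big(1+d(x)/|x-y|\big)+O(1).
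\]
Since $|d(x)-d(y)|\le|x-y|$, exchanging $x$ and $y$ changes this logarithm by at most $\ln2$. The second formula follows.
\end{proof}

\subsection{A deformation argument}

\begin{definition}
An \emph{ascending flow} is a continuous flow $(\phi_t)_{t\in\IR}$ on $\CF_N\Omega$ such that $H_\Omega(\phi_t(z))\ge H_\Omega(z)+t$ for all $z\in\CF_N\Omega$ and $t\ge0$.
\end{definition}

\begin{lemma}\label{deformation}
Let $\gamma:\IT^m\to\CF_N\Omega$ and $\Psi:\CF_N\Omega\to\IT^m$ be continuous maps such that $\Psi\circ\gamma$ is homotopic to the identity. If $H_\Omega$ is bounded above on some fibre $\Psi^{-1}(\omega)$, then there is no ascending flow.
\end{lemma}

\begin{proof}
Let $\phi$ be an ascending flow and $t\ge0$. The map $\Psi\circ\phi_t\circ\gamma$ is homotopic to the identity, so it has degree one and is onto. Hence $\Psi^{-1}(\omega)$ contains a point $\phi_t(\gamma(\zeta))$. At this point $H_\Omega\ge t+\min_{\IT^m}H_\Omega\circ\gamma$, which is impossible for large $t$.
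\end{proof}

\section{Singularities of \texorpdfstring{$H_\Omega$}{the Hamiltonian}}\label{singularities}

All that we need to know about collisions is contained in the following statement.

\begin{prop}\label{flow}
If $\Gamma$ is $\Delta$--admissible and $H_\Omega$ has no critical point, then there is an ascending flow.
\end{prop}

\subsection{Dilating a cluster}

We begin with an infinitesimal dilation that respects the boundary and the reflection.

\begin{lemma}\label{field}
For every $q\in\overline\Omega$ there is a $C^1$--vector field $X$ on a disc $B$ around $q$ such that
\begin{itemize}
\item[(a)] $X(q)=0$ and $\Dif X(q)=\id$;
\item[(b)] $X$ is tangent to $\partial\Omega$ at every point of $B\cap\partial\Omega$;
\item[(c)] if $q\in\partial\Omega$, then $\Dif R(x)X(x)=X(Rx)$ for all $x$ near $q$.
\end{itemize}
\end{lemma}

\begin{proof}
If $q\in\Omega$, take $B\subset\Omega$ and $X(x):=x-q$. If $q\in\partial\Omega$, let $c$ parametrise $\partial\Omega$ near $q=c(0)$ by arc length. Then $\Phi(s,t):=c(s)+t\nu(c(s))$ is a $C^2$--diffeomorphism between neighbourhoods of $0$ and $q$. Define a $C^1$--field by
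\[
X(\Phi(w)):=\Dif\Phi(w)w=\frac{\dif}{\dif\lambda}\Big|_{\lambda=1}\Phi(\lambda w).
\]
We have $X(q)=0$, and differentiation at $w=0$ gives $\Dif X(q)\Dif\Phi(0)=\Dif\Phi(0)$. This is (a). Property (b) holds because $X(c(s))=s\,c'(s)$. For (c), differentiate the identity $R\Phi(\lambda s,\lambda t)=\Phi(\lambda s,-\lambda t)$ at $\lambda=1$.
\end{proof}

The next lemma is the main step. It covers interior and boundary collisions at once.

\begin{lemma}\label{dilation}
Let $a\in\overline\Omega^N$, $q\in\overline\Omega$ and $C:=\{j:a_j=q\}$. With $X$ as in lemma \ref{field}, define a vector field $V=(V_1,\dots,V_N)$ on a neighbourhood of $a$ in $\IC^N$ by
\[
V_j(z):=X(z_j)\quad\text{for }j\in C,\qquad V_j(z):=0\quad\text{for }j\notin C.
\]
Then, as $z\in\CF_N\Omega$ tends to $a$,
\[
2\pi\spr{\nabla H_\Omega(z),V(z)}\longrightarrow
\begin{cases}
\displaystyle-\sum_{i,j\in C,\ i\ne j}\Gamma_i\Gamma_j&\text{if }q\in\Omega,\\[3ex]
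\displaystyle\sum_{j\in C}\Gamma_j^2&\text{if }q\in\partial\Omega.
\end{cases}
\]
\end{lemma}

\begin{proof}
For $x,y\in B$ we have $X(x)-X(y)=\int_0^1\Dif X\big(y+\tau(x-y)\big)(x-y)\,\dif\tau$. Hence (a) gives
\begin{equation}\label{Q}
Q(x,y):=\frac{\spr{X(x)-X(y),x-y}}{|x-y|^2}\longrightarrow1\qquad\text{as }x,y\to q,\ x\ne y.
\end{equation}
Write $\partial_Vf:=\spr{\nabla f,V}$. Since $V(z)\to0$, we have $\partial_Vf\to0$ whenever $\nabla f$ stays bounded as $z\to a$. We now go through the terms of \eqref{KR}.

Terms with no index in $C$ are annihilated by $\partial_V$. If exactly one of $i,j$ lies in $C$, then $a_i\ne a_j$, so $\partial_VG(z_i,z_j)\to0$ by (G2). For distinct $i,j\in C$,
\[
\partial_V\ln|z_i-z_j|=Q(z_i,z_j)\longrightarrow1 .
\]
It remains to treat $g(z_i,z_j)$ for $i,j\in C$, where now $i=j$ is allowed. If $q\in\Omega$, then $\partial_Vg(z_i,z_j)\to0$ by (G1). If $q\in\partial\Omega$, then $Rz_i\to q$, and $Rz_i\ne z_j$ because $Rz_i\notin\Omega$. So (G3), (c) and \eqref{Q} yield
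\[
2\pi\,\partial_Vg(z_i,z_j)=\partial_V\ln|Rz_i-z_j|+o(1)=Q(Rz_i,z_j)+o(1)\longrightarrow1 .
\]
Thus, for distinct $i,j\in C$, the pair $\big(2\pi\,\partial_Vh(z_j),\,2\pi\,\partial_VG(z_i,z_j)\big)$ tends to $(0,-1)$ if $q\in\Omega$ and to $(1,0)$ if $q\in\partial\Omega$; the limit for $h(z_j)$ is the same if $C=\{j\}$. Summation gives the assertion.
\end{proof}

\subsection{Proof of proposition \ref{flow}}

Call the sets $\{z\in\IC^N:z_i=z_j\}$, $i\ne j$, and $\{z\in\IC^N:z_j\in\partial\Omega\}$ the \emph{walls}. They are finitely many submanifolds of $\IC^N$, each closed as a subset, and $\CF_N\Omega$ consists of the points of $\overline\Omega^N$ that lie on no wall.

We claim that every $a\in\overline\Omega^N$ has an open neighbourhood $U_a\subset\IC^N$ with a $C^1$--vector field $W_a$ on it, which is tangent to each wall at every point of that wall in $U_a$ and satisfies
\begin{equation}\label{ascent}
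\spr{\nabla H_\Omega,W_a}\ge1\qquad\text{on }U_a\cap\CF_N\Omega.
\end{equation}
We take $U_a$ so small that it meets only walls through $a$.

If $a\in\CF_N\Omega$, there are no such walls, and the constant field $2\nabla H_\Omega(a)/|\nabla H_\Omega(a)|^2$ satisfies \eqref{ascent} near $a$.

Otherwise there is a point $q$ such that, with $C=\{j:a_j=q\}$, either $q\in\Omega$ and $|C|\ge2$, or $q\in\partial\Omega$ and $C\ne\emptyset$. In both cases the limit in lemma \ref{dilation} is nonzero, since $\Gamma$ is $\Delta$--admissible and no $\Gamma_j$ vanishes. So a suitable constant multiple $W_a$ of $V$ satisfies \eqref{ascent} near $a$. The field $V$ is tangent to the walls $\{z_j\in\partial\Omega\}$ by (b). If a wall $\{z_i=z_j\}$ passes through $a$, then $C$ contains both or neither of $i,j$. Hence $V_i=V_j$ on this wall, which is tangency again. This proves the claim.

Cover the compact set $\overline\Omega^N$ by finitely many $U_a$, and choose nonnegative $\chi_a\in C_c^\infty(U_a)$ with $\sum_a\chi_a=1$ on $\overline\Omega^N$. Then $W:=\sum_a\chi_aW_a$ is a compactly supported $C^1$--field on $\IC^N$, so its flow $\phi$ exists for all times. Since $W$ is tangent to every wall, uniqueness for ordinary differential equations shows that an orbit which meets a wall lies entirely in it. An orbit starting in $\CF_N\Omega$ therefore meets no wall and stays in $\CF_N\Omega$. Along it, $\frac{\dif}{\dif t}H_\Omega=\spr{\nabla H_\Omega,W}\ge1$ by \eqref{ascent}. Thus $\phi$ restricts to an ascending flow. \qed

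\section{Linking for \texorpdfstring{$H_\Omega$}{the Hamiltonian}}\label{linking}

Let $\Gamma$ be $\Delta$--admissible. By proposition \ref{flow} and lemma \ref{deformation}, $H_\Omega$ has a critical point as soon as we find continuous maps
\[
\IT^m\xrightarrow{\ \gamma\ }\CF_N\Omega\xrightarrow{\ \Psi\ }\IT^m
\]
such that $\Psi\circ\gamma$ is homotopic to the identity and $H_\Omega$ is bounded above on one fibre of $\Psi$.

\subsection{The case of alternating vorticities}\label{alternating}

\begin{proof}[Proof of theorem \ref{main1}]
Number the vortices as in \eqref{Ladm} and choose a disc $B_\rho(x_0)\subset\Omega$. Let $m=N-1$ and
\[
\Psi_k(z):=\frac{z_{k+1}-z_k}{|z_{k+1}-z_k|}\quad(1\le k<N),\qquad
\gamma_j(\zeta):=x_0+\rho\sum_{k=1}^{j-1}2^{-k}\zeta_k\quad(1\le j\le N).
\]
The points $\gamma_j(\zeta)$ lie in $B_\rho(x_0)$. They are distinct, because $2^{-i}>\sum_{i<k<j}2^{-k}$ for $i<j$. So $\gamma$ maps into $\CF_N\Omega$, and $\Psi\circ\gamma=\id$.

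If $\Psi(z)=(1,\dots,1)$, then $z_1,\dots,z_N$ lie in this order on a horizontal line. For fixed $i$, the positive numbers
\[
b_{ij}:=|\Gamma_i\Gamma_j|\ln\left(1+\frac{d(z_i)}{|z_i-z_j|}\right),\qquad j=i+1,\dots,N,
\]
are therefore nonincreasing in $j$. By lemma \ref{size} and the alternation of signs, there is a constant $K$ independent of $z$ such that
\[
\pi H_\Omega(z)\le K-\sum_{i=1}^{N-1}\big(b_{i,i+1}-b_{i,i+2}+\dots\pm b_{i,N}\big).
\]
Each bracket is nonnegative, so $H_\Omega\le K/\pi$ on this fibre.
\end{proof}

\subsection{The multiply connected case}\label{holes}

\begin{proof}[Proof of theorem \ref{main2}]
Let $c:S^1\to\partial\Omega$ parametrise the outer boundary curve counterclockwise. Since $\pi_1(\Omega)\ne0$, this curve encloses a point outside $\overline\Omega$, which we take as the origin. Fix $0<t_1<\dots<t_N<\eps$. Let $m=N$ and
\[
\Psi_j(z):=\frac{z_j}{|z_j|},\qquad\gamma_j(\zeta):=c(\zeta_j)+t_j\nu(c(\zeta_j))\qquad(1\le j\le N).
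\]
The points $\gamma_j(\zeta)\in\Omega$ are distinct, because $d(\gamma_j(\zeta))=t_j$. Each loop $c+t_j\,\nu\circ c$ is homotopic to $c$ within $\overline\Omega$, so it winds once around $0$. Thus $\Psi\circ\gamma$ is a product of $N$ circle maps of degree one, and is homotopic to the identity.

Choose $\omega\in\IT^N$ with distinct coordinates. If $\Psi(z)=\omega$, then
\[
|z_i-z_j|^2=\big(|z_i|-|z_j|\big)^2+|z_i||z_j|\,|\omega_i-\omega_j|^2\ge\dist(0,\Omega)^2\,|\omega_i-\omega_j|^2 .
\]
So all terms $G(z_i,z_j)$ are bounded on this fibre by (G2). Since $h$ is bounded above by lemma \ref{size}, $H_\Omega$ is bounded above on the fibre.
\end{proof}

\end{document}
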